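\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathrm{A}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Convolution and derivations on coset spaces]
{Convolution and derivations on Fourier algebras of coset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrest, Samei and Spronk computed the ranges of the two convolution maps on
$\A(G\times G)$ for compact $G$. They deduced that if a locally compact group
$G$ has a connected nonabelian compact subgroup, then $\A(G\times G/K^*)$ fails
to be operator weakly amenable for some compact subgroup $K^*$. We give short
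proofs of both results. Each range is read off from one trace identity. A
nonzero completely bounded derivation is then obtained by restricting two
functions to different coordinate axes, convolving them, and differentiating at
the identity.
\end{abstract}

\maketitle

The Fourier algebra $\A(G)$ of a locally compact group is operator weakly
amenable, by theorems of Spronk \cite{spronk} and Samei \cite{samei}. Is the
same true of the algebras $\A(G/K)$ of coset spaces, introduced by Forrest
\cite{forrest}? Forrest, Samei and Spronk
\cite[Thms.\ 3.1 and 3.5]{fss} showed that it is not. If $G$ has a connected
nonabelian compact subgroup, then the property fails for $\A(G\times G/K^*)$,
for a suitable compact subgroup $K^*$. If $G$ is itself a connected nonabelian
compact Lie group, $K^*$ can be the diagonal $\Delta$. This theorem is our main
goal. We also reprove the result on which it rests, the description of the
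ranges $\A_\Delta(G)$ and $\A_\gamma(G)$ of twisted and ordinary convolution
\cite[Thms.\ 2.2 and 4.1, Cor.\ 2.4]{fss}. The complementary results of
\cite{fss} on hyper-Tauberian algebras, operator amenability and synthesis are
not treated here.

The proof in \cite{fss} is indirect. It establishes a tensor product formula for
$\A_\Delta(G)\cong\A(G\times G/\Delta)$, builds a second algebra
$\A_{\Delta^2}(G)$, and finds a point derivation on that algebra. A
correspondence between ideals then transfers the information to
$\A_\Delta(G\times G)$, where the operator space version of Gr{\o}nb{\ae}k's
criterion applies. The extensions in \cite{fss2} and \cite{lss} also pass
through this criterion. Franz, Lee and Skalski \cite{fls}, working with compact
quantum groups, construct derivations on $\A_\Delta$ directly. They check
complete boundedness by a calculation with row and column Hilbert spaces, which
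requires knowing the operator space structure of $\A_\Delta$ explicitly.

None of these steps is needed below. We write the derivation as a composition of
three maps, each completely contractive for a general reason: a restriction, the
map induced by a functional on a Fourier algebra of a product, and the adjoint
of another restriction. The point is that a function $v$ which is constant on
left cosets of the diagonal satisfies
\[
v(e,s)=v(s^{-1},e),
\]
so restricting to the second axis performs an inversion at no cost.

The ingredients have antecedents, and it is their combination that shortens the
proof. The form $\int(\partial f)g$, the algebra $\A_\gamma(G)$ and its point
derivation go back to Johnson \cite{johnson}; see also \cite{cg}. Choi
\cite{choi}, using estimates of Lee, Ludwig, Samei and Spronk \cite{llss},
observed that such derivations are completely bounded when the target has the
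opposite operator space structure. The displayed identity was used in
\cite[Prop.\ 2.8]{fss2} to show that inversion is a complete isometry of
$\A_\Delta(G)$, but it was not used there to construct derivations.

In Section \ref{sec:conv} we find the two ranges. The averaging argument is that
of \cite{fss}, and two trace identities replace the computation of Fourier
coefficients. In Section \ref{ssec:estimate} we prove the one estimate from Lie
theory that we need. Plymen \cite{plymen} obtained it from root subgroups and
the representations of $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$. We get it from the
familiar calculation by which root vectors shift weights, applied to a single
operator, so that no structure theory is required. The derivation is constructed
in Section \ref{ssec:main}.

\subsection{Background and notation}

We give $\A(G)$ its operator space structure as the predual of $\VN(G)$. We
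write $\check f(s)=f(s^{-1})$ and $(f\times g)(s,t)=f(s)g(t)$. The map
$f\mapsto\check f$ is an isometry of $\A(G)$, and left and right translations
act isometrically and continuously \cite{eymard}. For a compact subgroup $K$,
the algebra $\A(G/K)$ is identified, as an algebra and an operator space, with
\[
\A(G:K)=\{u\in\A(G):u(sk)=u(s)\text{ for }s\in G,\ k\in K\}.
\]
A commutative completely contractive Banach algebra $\mathcal A$ is
\emph{operator weakly amenable} if $0$ is the only completely bounded map
$D:\mathcal A\to\mathcal A^*$ which is a derivation, that is, which satisfies
$\langle D(uu'),v\rangle=\langle Du,u'v\rangle+\langle Du',uv\rangle$.

We use three standard facts about the operator spaces $\A(G)$.

\smallskip
{\bf (a)} Each $\beta$ in $\A(G\times G)^*$ defines a map $S:\A(G)\to\A(G)^*$ by
$\langle Sf,g\rangle=\beta(f\times g)$, and $\norm{S}_{cb}=\norm{\beta}$
\cite[Cor.\ 7.1.5 and Thm.\ 7.2.4]{er}.

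{\bf (b)} For a closed subgroup $H$, restriction maps $\A(G)$ onto $\A(H)$
\cite{herz}. It is completely contractive, its adjoint being a
$*$-homomorphism.

{\bf (c)} If $\rho:K\to L$ is a continuous surjective homomorphism of compact
groups, then $f\mapsto f\circ\rho$ maps $\A(L)$ onto $\A(K:\ker\rho)$
\cite[(3.25)]{eymard}. It is a complete isometry, its adjoint being a surjective
$*$-homomorphism.

\smallskip
Now let $G$ be compact, with normalised Haar measure. We write $\widehat G$ for
its dual object, $d_\pi$ for the degree of $\pi$, and $\T(G)$ for the algebra
spanned by the coefficients of irreducible representations. Each $f$ in $\C(G)$
has a Fourier series, convergent in $\mathrm L^2(G)$,
\begin{equation}\label{eq:series}
f=\sum_{\pi\in\widehat G}\tr\bigl(f_\pi\,\pi(\cdot)\bigr),
\qquad f_\pi=d_\pi\hat f(\pi),\quad \hat f(\pi)=\int_Gf(s)\pi(s)^*\,ds.
\end{equation}
(The matrix called $\hat f(\pi)$ in \cite{fss} is the transpose of this one, and
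has the same Schatten norms $\norm{\cdot}_p$.) By \cite[(34.4)]{hr},
\begin{equation}\label{eq:norm}
f\in\A(G)\quad\iff\quad
\norm{f}_\A=\sum_{\pi\in\widehat G}\norm{f_\pi}_1<\infty.
\end{equation}
In particular $\T(G)$ is dense in $\A(G)$. The irreducible representations of
$G\times G$ are, without repetition, the products
$(\pi\times\sigma)(s,t)=\pi(s)\otimes\sigma(t)$ for $\pi,\sigma$ in $\widehat G$
\cite[(27.43)]{hr}.

\section{Two convolutions on compact groups}\label{sec:conv}

In this section $G$ is compact. For $w$ in $\C(G\times G)$ put
\[
\Gamma w(s)=\int_Gw(sr,r)\,dr,\qquad
\check\Gamma w(s)=\int_Gw(sr,r^{-1})\,dr,
\]
so that $\Gamma(f\times g)=f*\check g$ and $\check\Gamma(f\times g)=f*g$. Let
$\A_\Delta(G)$ and $\A_\gamma(G)$ be the images of $\A(G\times G)$ under
$\Gamma$ and $\check\Gamma$ respectively, with the quotient norms. The second
formula below shows that $\A_\gamma(G)$ is isometrically the algebra of that
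name in \cite[Prop.\ 2.5]{johnson}.

\begin{theorem}\label{theo:ranges}
A function $f$ in $\C(G)$ belongs to $\A_\Delta(G)$, respectively
$\A_\gamma(G)$, exactly when the corresponding sum below is finite, and then
\[
\norm{f}_{\A_\Delta}=\sum_{\pi\in\widehat G}d_\pi^{3/2}\|\hat f(\pi)\|_2,
\qquad
\norm{f}_{\A_\gamma}=\sum_{\pi\in\widehat G}d_\pi^{2}\|\hat f(\pi)\|_1.
\]
\end{theorem}

\begin{proof}
Let $Nf(s,t)=f(st^{-1})$ and $\check Nf(s,t)=f(st)$. Then
$\Gamma Nf=\check\Gamma\check Nf=f$, while
\[
N\Gamma w(s,t)=\int_Gw(sr,tr)\,dr,\qquad
\check N\check\Gamma w(s,t)=\int_Gw(sr,r^{-1}t)\,dr.
\]
As averages of translations, $N\Gamma$ and $\check N\check\Gamma$ are
contractions on $\A(G\times G)$. Hence $f\in\A_\Delta(G)$ if and only if
$Nf\in\A(G\times G)$, with $\norm{f}_{\A_\Delta}=\norm{Nf}_\A$. The same holds
for $\A_\gamma(G)$ and $\check N$.

Both $N$ and $\check N$ preserve $\mathrm L^2$-norms, so they may be applied to
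\eqref{eq:series} term by term. With the Hilbert--Schmidt inner product and the
flip $F(\xi\otimes\eta)=\eta\otimes\xi$, the terms become
\begin{align*}
\tr\bigl(f_\pi\pi(st^{-1})\bigr)
 &=\bigl\langle\pi(s)I\pi(t)^*,(f_\pi)^*\bigr\rangle,\\
\tr\bigl(f_\pi\pi(st)\bigr)
 &=\tr\bigl(F(f_\pi\otimes I)(\pi(s)\otimes\pi(t))\bigr),
\end{align*}
the latter because $\tr(BC)=\tr(F(B\otimes C))$. The first is a coefficient of
$\pi\times\bar\pi$, realised on matrices by $B\mapsto\pi(s)B\pi(t)^*$. It is
given by a rank one operator, of trace norm
$\norm{I}_2\norm{f_\pi}_2=d_\pi^{1/2}\norm{f_\pi}_2$. The second belongs to
$\pi\times\pi$, and $\norm{F(f_\pi\otimes I)}_1=d_\pi\norm{f_\pi}_1$ since $F$
is unitary. We have thus found the Fourier series of $Nf$ and $\check Nf$, and
\eqref{eq:norm} for $G\times G$ gives the result.
\end{proof}

Since $N$ and $\check N$ are multiplicative, both ranges are Banach algebras.
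The map $N$ identifies $\A_\Delta(G)$ with $\A(G\times G:\Delta)$, and this
identification supplies its operator space structure.

\begin{corollary}
There are contractive inclusions
$\A_\gamma(G)\subset\A_\Delta(G)\subset\A(G)$. Each of the first two algebras
equals $\A(G)$ precisely when $G$ has an abelian subgroup of finite index.
\end{corollary}

\begin{proof}
For a $d\times d$ matrix, $\norm{B}_1\le d^{1/2}\norm{B}_2\le d\norm{B}_1$. This
gives the inclusions, and equality throughout if $\sup_\pi d_\pi<\infty$.
Conversely, if either algebra equals $\A(G)$, then $\A_\Delta(G)=\A(G)$, and the
two norms are equivalent by the open mapping theorem. Their ratio on a nonzero
function $\langle\pi(\cdot)\xi,\xi\rangle$ is $d_\pi^{1/2}$, so
$\sup_\pi d_\pi<\infty$. By Moore's theorem \cite{moore}, the degrees are
bounded if and only if $G$ has an abelian subgroup of finite index.
\end{proof}

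\section{Derivations}\label{sec:der}

\subsection{An estimate for compact Lie groups}\label{ssec:estimate}

We write $d\pi$ for the derived representation of $\pi$, extended to the
complexified Lie algebra.

\begin{lemma}\label{lem:gap}
The Lie algebra $\mathfrak l$ of a connected nonabelian compact Lie group $L$
contains an element $X\ne0$ with $\norm{d\pi(X)}\le d_\pi$ for all $\pi$ in
$\widehat L$.
\end{lemma}

\begin{proof}
As $L$ is connected and nonabelian, there is a nonzero bracket $X=[X_1,X_2]$ in
$\mathfrak l$. The operator $\operatorname{ad}X$ is skew-adjoint for an
$\operatorname{Ad}$-invariant inner product. Hence, after scaling $X$, the space
$\mathfrak l_{\mathbb C}$ is spanned by elements $Y$ with $[X,Y]=i\alpha Y$,
where $-1\le\alpha\le1$.

Let $d=d_\pi$, and let $i\mu_1,\dots,i\mu_d$ be the eigenvalues of the
skew-adjoint operator $d\pi(X)$, with $\mu_1\le\dots\le\mu_d$. For $Y$ as above,
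\[
d\pi(X)\xi=i\mu\xi\quad\Longrightarrow\quad
d\pi(X)\,d\pi(Y)\xi=i(\mu+\alpha)\,d\pi(Y)\xi.
\]
If $\mu_{j+1}-\mu_j>1$ for some $j$, then the sum of the eigenspaces for
$i\mu_1,\dots,i\mu_j$ is invariant under each $d\pi(Y)$. By connectedness it is
invariant under $\pi(L)$, contrary to irreducibility. Thus
$\mu_d-\mu_1\le d-1$. Finally, $d\pi(X)$ is a commutator and so has trace $0$,
whence $\mu_1\le0\le\mu_d$ and every $|\mu_j|\le d-1$.
\end{proof}

\subsection{A completely contractive derivation on $\A(G\times G/K^*)$}
\label{ssec:main}

Every nonabelian compact group $K$ has a continuous homomorphism $\rho$ onto a
nonabelian Lie group. Indeed, by the Peter--Weyl theorem there is a finite
dimensional unitary representation $\rho$ whose kernel omits a given nontrivial
commutator, and $\rho(K)$ is a closed group of matrices.

\begin{theorem}\label{theo:main}
Let $K$ be a connected nonabelian compact subgroup of a locally compact group
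$G$. Let $\rho$ be any continuous homomorphism of $K$ onto a nonabelian Lie
group $L$, and form the compact subgroup
\[
K^*=\{(s,t)\in K\times K:\rho(s)=\rho(t)\}.
\]
Then $\A(G\times G/K^*)$ is not operator weakly amenable. In particular, taking
$G=K=L$ and $\rho=\mathrm{id}$, the algebra $\A_\Delta(L)$ is not operator
weakly amenable for any connected nonabelian compact Lie group $L$.
\end{theorem}

\begin{proof}
We begin on $L$, which is compact and connected. Take $X$ from Lemma
\ref{lem:gap}, and define a derivation of $\T(L)$ by
\[
\partial f(r)=\frac{d}{d\theta}\Big|_{\theta=0}f\bigl(\exp(\theta X)r\bigr)
=\sum_{\pi\in\widehat L}\tr\bigl(f_\pi\,d\pi(X)\pi(r)\bigr).
\]
It is nonzero, since $\widehat L$ separates points and so $d\pi(X)\neq0$ for
some $\pi$. By Lemma \ref{lem:gap} and Theorem \ref{theo:ranges}, the functional
$\delta(f)=\sum_\pi\tr(f_\pi\,d\pi(X))$, which extends $f\mapsto\partial f(e)$
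to $\A_\gamma(L)$, satisfies
\[
|\delta(f)|\le\sum_{\pi\in\widehat L}d_\pi\norm{f_\pi}_1=\norm{f}_{\A_\gamma}.
\]
Thus $\delta\circ\check\Gamma$ is a contractive functional on $\A(L\times L)$,
and (a) gives a complete contraction
\[
S:\A(L)\to\A(L)^*,\qquad\langle Sf,g\rangle=\delta(f*g).
\]
Consider the bounded bilinear form $b(f,g)=\langle Sf,\check g\rangle$ on
$\A(L)$. Since $f*\check g(s)=\int_Lf(sr)g(r)\,dr$, we have
\begin{equation}\label{eq:form}
b(f,g)=\int_L\partial f(r)\,g(r)\,dr\qquad\text{for }f,g\in\T(L).
\end{equation}
The product rule and the density of $\T(L)$ now give
\begin{equation}\label{eq:leibniz}
b(ff',g)=b(f,f'g)+b(f',fg)\qquad\text{for }f,f',g\in\A(L).
\end{equation}

Let $\mathcal A=\A(G\times G:K^*)$. As $K^*$ contains
$\ker\rho\times\ker\rho$, it follows from (b) and (c) that
\[
R_1u(\rho(k))=u(k,e),\qquad R_2u(\rho(k))=u(e,k)\qquad(k\in K)
\]
define completely contractive homomorphisms $R_1,R_2:\mathcal A\to\A(L)$.
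Therefore
\[
D=R_2^*\circ S\circ R_1:\mathcal A\to\mathcal A^*
\]
is completely contractive. As $K^*$ contains $(k,k)$ for $k$ in $K$, each $v$ in
$\mathcal A$ satisfies $v(e,k)=v(k^{-1},e)$. This says that
$R_2v=(R_1v)^\vee$, so
\[
\langle Du,v\rangle=b(R_1u,R_1v).
\]
By \eqref{eq:leibniz}, $D$ is a derivation.

It remains to see that $D\ne0$. For $f$ in $\T(L)$, the function
$(s,t)\mapsto f(\rho(st^{-1}))$ lies in $\T(K\times K)$ and is invariant under
right translation by $K^*$. Extend it to an element of $\A(G\times G)$ by (b),
and average the right translates over $K^*$. The values on $K\times K$ do not
change, so we get $u$ in $\mathcal A$ with $R_1u=f$. Thus
$R_1\mathcal A\supset\T(L)$. Choose $f$ with $\partial f\ne0$, and $u,v$ in
$\mathcal A$ with $R_1u=f$ and $R_1v=\overline{\partial f}$. Then
\eqref{eq:form} gives $\langle Du,v\rangle=\int_L|\partial f(r)|^2\,dr>0$.
\end{proof}

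The use of two different axes is essential. The form $b$ also defines a nonzero
derivation from $\A(L)$ to its dual, and this cannot be completely bounded
\cite{spronk,samei}. The obstruction is the inversion in
$b(f,g)=\langle Sf,\check g\rangle$, and on the coset space that inversion is
absorbed by passing from $R_1$ to $R_2$.

\end{document}
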